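\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T_n^d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Zb}{\overline Z}
\newcommand{\toindis}{\overset d\longrightarrow}
\newcommand{\toinp}{\overset{\mathbb P}{\longrightarrow}}

\title[A short proof for long-range competition]{A short proof of the phase transitions for long-range competition on the torus}
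\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two infections compete for the $n$ vertices of a $d$-dimensional torus, each spreading at a rate that decays as a power of the distance, with exponent bounded away from $d$ from below. Lodewijks and Maitra determined when both infections reach a positive proportion of the vertices, and found the size of the smaller infection when they do not. We give a short and elementary proof of both theorems. It rests on one identity: an explicit product, which depends only on the two infection sizes and a real parameter, is a martingale up to an error that is summable along every trajectory. The parameter values $\pm\frac12$ determine the size of the smaller infection up to a factor of order one in all regimes at once, which sharpens the known bounds. Negative integer values give the geometric limit law. No coupling, passage-time estimate or division into phases is needed.
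\end{abstract}

\maketitle

\section{Introduction}

When two strains of a disease draw on the same pool of hosts, every host taken by one is lost to the other. The strains may differ both in how infectious they are and in how far they travel, and one would like to know how large an advantage either needs in order to take almost the whole population.

The classical model for this question is the two-type Richardson model of H\"aggstr\"om and Pemantle~\cite{HP98}, in which infections pass between nearest neighbours of $\Z^d$. Lodewijks and Maitra~\cite{LM24} introduced a version on a finite torus in which an infection can cross any distance, as in the long-range first-passage percolation of Chatterjee and Dey~\cite{CD16}. For decay exponents below the dimension, they showed that the outcome is governed by the ratio of the total rates of the two infections, and they located its phase transitions.

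In this paper we derive their two main theorems from a one-step computation for the jump chain of the process. The proof is self-contained and uses only conditional expectations and Markov's inequality.

\subsection{Model definition}

Fix $d\in\N$ and $p\in[1,\infty]$. For $n=L^d\geq3$ with $L\in\N$, let $\T=(\Z/L\Z)^d$, and let $\|v\|$ be the least $\ell^p$-norm of a representative of $v$ in $\Z^d$. Each of the two types $\square\in\{\ominus,\oplus\}$ has an intensity $\lambda_\square=\lambda_\square(n)>0$ and an exponent $\alpha_\square=\alpha_\square(n)\in[0,d)$.

The \emph{long-range competition} (LRC) process starts with one vertex of each type, at arbitrary distinct positions, and with all other vertices susceptible. A vertex $v$ of type $\square$ passes its type to each susceptible vertex $u$ at rate $\lambda_\square\|u-v\|^{-\alpha_\square}$. Infected vertices keep their type, so the process stops after $n-2$ infections. We write $M_n$ for the smaller of the two final infection sizes, and set
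\begin{equation}\label{eq:par}
R_n^\square:=\lambda_\square\sum_{v\in\T\setminus\{0\}}\|v\|^{-\alpha_\square},\qquad
Z_n:=\frac{R_n^\oplus}{R_n^\ominus},\qquad
\Zb_n:=\max\Big\{Z_n,\frac1{Z_n}\Big\},\qquad
c_n:=(Z_n-1)\log n.
\end{equation}

\textbf{Notation.} Limits are taken as $n\to\infty$. The symbols $\toinp$ and $\toindis$ stand for convergence in probability and in distribution. For $q\in(0,1]$, the law $\mathrm{Geo}(q)$ gives mass $q(1-q)^{j-1}$ to $j\in\N=\{1,2,\ldots\}$, so that $\mathrm{Geo}(1)$ is the point mass at $1$. Empty sums equal $0$ and empty products equal $1$.

\subsection{Statements of main results}

The following definition and assumption are those of~\cite{LM24}. The assumption is in force throughout.

\begin{definition}[Coexistence and its absence]
There is \emph{coexistence} if $\lim_{\eps\downarrow0}\liminf_{n\to\infty}\P(M_n>\eps n)=1$, and \emph{absence of coexistence} if $M_n/n\toinp0$.
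\end{definition}

\begin{assumption}
There is $\delta\in(0,1]$ such that $\alpha_\ominus(n),\alpha_\oplus(n)\leq(1-\delta)d$ for all $n$.
\end{assumption}

The next two statements are Theorems 1.3 and 1.4 of~\cite{LM24}.

\begin{theorem}[The coexistence criterion]\label{thm:coex}
If $\sup_n|c_n|<\infty$, there is coexistence. If $|c_n|\to\infty$, there is absence of coexistence.
\end{theorem}

\begin{theorem}[Size of the losing type]\label{thm:nocoex}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|c_n|/(\log n)^2\to\infty$, then $\P(M_n=1)\to1$.
\item If $c_n/(\log n)^2\to c\neq0$, then $M_n\toindis\mathrm{Geo}(\e^{-1/|c|})$.
\item If $\Zb_n=o(\log n)$, then $\Zb_n\log(M_n)/\log n\toinp1$. In particular, if $Z_n\geq1$ and $c_n=o((\log n)^2)$, then $Z_n\log(M_n)/\log n\toinp1$.
\item If $c_n=o(\log n)$ and $|c_n|\to\infty$, then $(\log n-\log M_n)/|c_n|\toinp1$.
\end{enumerate}
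\end{theorem}

\begin{remark}
In~\cite{LM24}, case (iii) is stated in terms of $Z_n$ and $c_n$, with the extra hypothesis $|c_n|\to\infty$, and the types are then labelled so that $Z_n\geq1$ (Remark 1.6 there). That convention is needed for (iii): if $Z_n\equiv\frac12$, then $Z_n\log(M_n)/\log n$ tends to $\frac14$. Using $\Zb_n$ covers both labellings.
\end{remark}

We obtain both theorems from the following result.

\begin{theorem}[Order of magnitude and geometric limit]\label{thm:main}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $Y_n:=\log M_n-(\log n)/\Zb_n$. There is $C=C(d,\delta)<\infty$ such that $\E[\e^{|Y_n|/2}]\leq C$ for all $n$.
\item If $(\log n)/Z_n\to\tau\in[0,\infty)$, then $M_n\toindis\mathrm{Geo}(\e^{-\tau})$.
\end{enumerate}
\end{theorem}

\subsection{Overview of the proof}

Suppose that $Z_n\geq1$ and that $k$ vertices are infected. For each type, consider the fraction of its infection attempts that are aimed at susceptible vertices. Both fractions are near $1$ when $k/n$ is small, and both are near $0$ when $k/n$ is close to $1$. In between, only a bounded amount of time passes, so a crude bound suffices. Thus the difference of the two fractions, divided by the total jump rate, has a sum over $k$ that is bounded uniformly in $n$ and in the trajectory.

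This same quotient determines the drift of
\[
\prod_{i=1}^{a-1}\Big(1+\frac ri\Big)\prod_{j=1}^{b-1}\Big(1-\frac r{Z_nj}\Big),
\]
where $a$ and $b$ are the current sizes of the $\ominus$ and $\oplus$ infections and $r\in\R$. For $r=\pm\frac12$ the product is comparable to $(a/b^{1/Z_n})^r$, which leads to Theorem~\ref{thm:main}(a). For $r=-m$ with $m\in\N$ it vanishes once $a>m$. This gives a triangular linear system for the law of the final value of $a$, which leads to Theorem~\ref{thm:main}(b).

\subsection{Related literature and main contribution}

The only earlier proof of Theorems~\ref{thm:coex} and~\ref{thm:nocoex} that we know of is the one in~\cite{LM24}. It couples the infections with two branching random walks and bounds the coupling defect until the faster type has linear size. An urn argument then handles the remaining vertices. Cases (i) and (ii) also require passage-time estimates that extend work of van der Hofstad and Lodewijks~\cite{HL24}. We keep two ideas from~\cite{LM24}: bounding sums of rates by ordering vertices by distance (Lemmas 2.1 and 2.2 there), and running a first-moment recursion along the jump chain (Lemma 4.3 there). No result of that paper is used.

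The product above has a classical origin. If $X(t)$ is a rate-one Yule process, then $\e^{-rt}\prod_{i<X(t)}(1+r/i)$ is a martingale. Multiply it by the corresponding martingale for an independent Yule process of rate $Z_n$, with parameter $-r/Z_n$, and the exponential factors cancel. By the embedding of Athreya and Karlin~\cite{AK68}, these two Yule processes describe the case $\alpha_\ominus=\alpha_\oplus=0$. This is a diagonal P\'olya urn, whose limit laws for fixed rates are given by Janson~\cite{Jan06}. Product martingales of this kind are also familiar from preferential attachment~\cite{Mor05}. Differences of harmonic sums, which are their linearisation in $r$, are used as approximate martingales for reinforced random walks~\cite{Tar04}.

Urns and martingales have been applied to competition on random graphs by Antunovi\'c, Dekel, Mossel and Peres~\cite{ADMP17} and by Ahlberg, Deijfen and Janson~\cite{ADJ19}. Recently, Dey and Kim~\cite{DK26} obtained mean-field passage-time fluctuations for a single infection, for a class of kernels that includes power laws on the torus.

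The contribution of this paper is the observation that the urn martingale survives in the spatial model, from the first infection to the last, with a deterministically summable error. This one fact replaces the coupling, the two phases and the passage-time estimates.

\subsection{Discussion}

Theorem~\ref{thm:main}(a) implies that $M_nn^{-1/\Zb_n}$ and its reciprocal are tight, whatever the behaviour of $Z_n$. When $c_n\to\infty$, the upper bound is~\cite[Proposition 4.1]{LM24}, whereas the lower bound in~\cite[Proposition 5.3]{LM24} loses a diverging factor. We thus confirm the order of magnitude predicted in~\cite[Conjecture 1.7]{LM24}. We do not address the limit laws conjectured there.

The torus enters only through Lemma~\ref{lem:rate}. The results therefore hold on any set of $n$ vertices, for any two stochastic matrices with zero diagonal that satisfy~\eqref{eq:rate} with fixed constants. Neither symmetry nor translation invariance is required.

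\medskip
\textbf{Organisation of the paper.} Section~\ref{sec:prelim} contains the rate estimates and Section~\ref{sec:identity} the product identity. In Section~\ref{sec:order} we prove Theorem~\ref{thm:main}(a) and deduce Theorem~\ref{thm:coex} and Theorem~\ref{thm:nocoex}(iii)--(iv). In Section~\ref{sec:finite} we prove Theorem~\ref{thm:main}(b) and deduce Theorem~\ref{thm:nocoex}(i)--(ii).

\section{Preliminary results}\label{sec:prelim}

We twice use the integral comparison
\begin{equation}\label{eq:sum}
\sum_{j=1}^mj^{\delta-1}\leq\frac{m^\delta}\delta.
\end{equation}

\subsection{Rate estimation}

For $v\in\T$ and $U\subseteq\T\setminus\{v\}$, let
\[
Q_\square(v,U):=\frac{\lambda_\square}{R_n^\square}\sum_{u\in U}\|u-v\|^{-\alpha_\square}.
\]
By~\eqref{eq:par}, $Q_\square(v,\cdot)$ is a probability measure on $\T\setminus\{v\}$.

\begin{lemma}\label{lem:rate}
With $C_0:=2(3d)^d/\delta$, we have for all such $v$ and $U$, and for both types,
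\begin{equation}\label{eq:rate}
\frac1{C_0}\,\frac{|U|}n\leq Q_\square(v,U)\leq C_0\Big(\frac{|U|}n\Big)^\delta.
\end{equation}
\end{lemma}

\begin{proof}
Put $w(U):=\sum_{u\in U}(L/\|u-v\|)^{\alpha_\square}$. All distances are at most $dL$, so each term is at least $d^{-d}$. For $t\geq1$, at most $(3t)^d$ vertices lie within distance $t$ of $v$. Hence the $j$th closest vertex of $U$ is at distance at least $j^{1/d}/3$ from $v$, and its term is at most $3^d(n/j)^{1-\delta}$. By~\eqref{eq:sum},
\[
d^{-d}|U|\leq w(U)\leq\frac{3^dn}\delta\Big(\frac{|U|}n\Big)^\delta.
\]
In particular, $d^{-d}n/2\leq w(\T\setminus\{v\})\leq3^dn/\delta$. Since $Q_\square(v,U)=w(U)/w(\T\setminus\{v\})$, the claim follows.
\end{proof}

\subsection{The jump chain}

For $2\leq k\leq n$, let $A_k$, $B_k$ and $S_k$ be the sets of $\ominus$, $\oplus$ and susceptible vertices when exactly $k$ vertices are infected. Let $\cF_k$ be the $\sigma$-algebra generated by $(A_i,B_i)_{i\leq k}$, and write $a_k:=|A_k|$ and $b_k:=|B_k|$. Thus $a_2=b_2=1$, $a_k+b_k=k$ and $M_n=\min\{a_n,b_n\}$. For $k<n$, define
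\[
\rho_k^\ominus:=\frac1{a_k}\sum_{v\in A_k}Q_\ominus(v,S_k),\qquad
\rho_k^\oplus:=\frac1{b_k}\sum_{v\in B_k}Q_\oplus(v,S_k),\qquad
\Lambda_k:=a_k\rho_k^\ominus+Z_nb_k\rho_k^\oplus.
\]
The two infections grow at rates $R_n^\ominus a_k\rho_k^\ominus$ and $R_n^\oplus b_k\rho_k^\oplus$, so
\begin{equation}\label{eq:jump}
\P(a_{k+1}=a_k+1\mid\cF_k)=\frac{a_k\rho_k^\ominus}{\Lambda_k},\qquad
\P(b_{k+1}=b_k+1\mid\cF_k)=\frac{Z_nb_k\rho_k^\oplus}{\Lambda_k}.
\end{equation}
The effect of the geometry is measured by
\[
\eps_k:=\frac{\rho_k^\ominus-\rho_k^\oplus}{\Lambda_k}.
\]

\begin{lemma}[Summable error]\label{lem:error}
Let $Z_n\geq1$. There are deterministic $\eta_2,\ldots,\eta_{n-1}\geq0$, with sum at most $K:=4C_0^2/\delta$, such that
\[
|\eps_k|\leq\frac k{a_k+Z_nb_k}\,\eta_k\leq\eta_k\qquad\text{for }2\leq k<n.
\]
\end{lemma}

\begin{proof}
Let $x:=k/n$ and $y:=\min\{x,1-x\}$. For an infected vertex $v$, apply Lemma~\ref{lem:rate} to $S_k$ and to the set of infected vertices other than $v$. Averaging over the vertices $v$ of type $\square$ gives
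\[
\frac{1-x}{C_0}\leq\rho_k^\square\leq C_0(1-x)^\delta
\qquad\text{and}\qquad
0\leq1-\rho_k^\square\leq C_0x^\delta.
\]
Hence $|\rho_k^\ominus-\rho_k^\oplus|\leq C_0y^\delta$ and $\Lambda_k\geq(a_k+Z_nb_k)(1-x)/C_0$. As $k(1-x)\geq ny/2$, we obtain
\[
\frac{a_k+Z_nb_k}k\,|\eps_k|\leq\frac{C_0^2y^\delta}{k(1-x)}\leq\frac{2C_0^2}{n^\delta}\min\{k,n-k\}^{\delta-1}=:\eta_k.
\]
The minimum takes each value at most twice, so $\sum_k\eta_k\leq K$ by~\eqref{eq:sum}. Finally, $a_k+Z_nb_k\geq k$.
\end{proof}

\section{A product identity for the infection sizes}\label{sec:identity}

For $r\in\R$ and $2\leq k\leq n$, define
\[
W_k(r):=\prod_{i=1}^{a_k-1}\Big(1+\frac ri\Big)\prod_{j=1}^{b_k-1}\Big(1-\frac r{Z_nj}\Big).
\]

\begin{lemma}\label{lem:identity}
We have $W_2(r)=1$ and, for $2\leq k<n$,
\begin{equation}\label{eq:identity}
\E[W_{k+1}(r)\mid\cF_k]=(1+r\eps_k)\,W_k(r).
\end{equation}
\end{lemma}

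\begin{proof}
For $k=2$ both products are empty. The next infection multiplies $W_k(r)$ by $1+r/a_k$ if it has type $\ominus$, and by $1-r/(Z_nb_k)$ if it has type $\oplus$. By~\eqref{eq:jump}, the conditional mean of this factor is
\[
1+\frac r{a_k}\cdot\frac{a_k\rho_k^\ominus}{\Lambda_k}-\frac r{Z_nb_k}\cdot\frac{Z_nb_k\rho_k^\oplus}{\Lambda_k}=1+r\eps_k.\qedhere
\]
\end{proof}

To estimate the products we use the elementary bounds
\begin{equation}\label{eq:elem}
x-x^2\leq\log(1+x)\leq x\quad\text{for }x\geq-\tfrac12,\qquad
0\leq\sum_{i=1}^{a-1}\frac1i-\log a\leq1\quad\text{for }a\in\N.
\end{equation}

\section{Coexistence and the order of $M_n$}\label{sec:order}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Exchanging the types changes neither $M_n$ nor $\Zb_n$, so we may assume that $Z_n=\Zb_n\geq1$. Let $r\in\{-\frac12,\frac12\}$. Then $W_k(r)>0$, and Lemmas~\ref{lem:error} and~\ref{lem:identity} give
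\[
\E[W_n(r)]\leq\prod_{k=2}^{n-1}\Big(1+\frac{\eta_k}2\Big)\leq\e^{K/2}.
\]
Put $D:=\log a_n-(\log b_n)/Z_n$. By~\eqref{eq:elem},
\[
\log W_n(r)\geq rD-|r|-2r^2\sum_{i\geq1}i^{-2}\geq rD-2.
\]
Thus $\E[\e^{rD}]\leq\e^{2+K/2}$ for both values of $r$, and so $\E[\e^{|D|/2}]\leq2\e^{2+K/2}$.

It remains to check that $|Y_n|\leq|D|+\log2$. For the upper bound on $Y_n$,
\[
\log M_n\leq\log a_n\leq D+\frac{\log n}{Z_n}.
\]
For the lower bound, the larger of $a_n$ and $b_n$ is at least $n/2$, so
\[
\log M_n=
\begin{cases}
\log a_n=D+(\log b_n)/Z_n\geq D+\log(n/2)/Z_n&\text{if }a_n\leq b_n,\\[2pt]
\log b_n\geq(\log b_n)/Z_n=\log a_n-D\geq\log(n/2)-D&\text{if }a_n>b_n.
\end{cases}
\]
In both cases $\log M_n\geq(\log n)/Z_n-\log2-|D|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coex} and Theorem~\ref{thm:nocoex}(iii)--(iv)]
Here $Z_n>0$ is arbitrary. By Theorem~\ref{thm:main}(a) and Markov's inequality, the sequence $(Y_n)$ is tight. We have
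\begin{equation}\label{eq:gap}
\log\frac n{M_n}=\Delta_n-Y_n,\qquad\text{where}\quad
\Delta_n:=\Big(1-\frac1{\Zb_n}\Big)\log n=\frac{|c_n|}{\max\{Z_n,1\}}.
\end{equation}
Since $1\leq\max\{Z_n,1\}\leq1+|c_n|/\log n$, it follows that $\frac12\min\{|c_n|,\log n\}\leq\Delta_n\leq|c_n|$.

If $(c_n)$ is bounded, then $\log(n/M_n)$ is tight, which is coexistence. If $|c_n|\to\infty$, then $\Delta_n\to\infty$ and so $M_n/n\toinp0$. This proves Theorem~\ref{thm:coex}.

In case (iii), $\Zb_n\log(M_n)/\log n=1+Y_n\Zb_n/\log n\toinp1$. The particular case follows from $Z_n=1+c_n/\log n$. In case (iv) we have $Z_n\to1$, so $\Delta_n/|c_n|\to1$, while $Y_n/|c_n|\toinp0$. Dividing~\eqref{eq:gap} by $|c_n|$ gives the claim.
\end{proof}

\section{A losing type of bounded size}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The hypothesis implies $Z_n\to\infty$, so we may assume that $Z_n\geq1$. Fix $m\in\N$. Then $W_k(-m)=f_m(a_k)g_n(b_k)$, where
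\[
f_m(a):=\prod_{i=1}^{a-1}\Big(1-\frac mi\Big)=(-1)^{a-1}\binom{m-1}{a-1},\qquad
g_n(b):=\prod_{j=1}^{b-1}\Big(1+\frac m{Z_nj}\Big).
\]
Note that $f_m(a)=0$ for $a>m$. By~\eqref{eq:elem}, $\log g_n(b)=(m\log b)/Z_n+\cO(1/Z_n)$ uniformly in $b$. Hence $|W_k(-m)|\leq C_m$ for a constant $C_m$ that does not depend on $k$ or $n$, and $g_n(n-j)\to\e^{m\tau}$ for each fixed $j$.

If $W_k(-m)\neq0$, then $a_k\leq m$. In that case $k\leq(m+1)b_k$, and Lemma~\ref{lem:error} gives $|\eps_k|\leq(m+1)\eta_k/Z_n$. Taking expectations in~\eqref{eq:identity} and summing over $k$ yields
\[
\big|\E[W_n(-m)]-1\big|\leq m\sum_{k=2}^{n-1}\E\big[|\eps_kW_k(-m)|\big]\leq\frac{m(m+1)C_mK}{Z_n}\longrightarrow0.
\]
On the other hand, $\E[W_n(-m)]=\sum_{j=1}^mf_m(j)g_n(n-j)\P(a_n=j)$ for $n>m$. With $q:=\e^{-\tau}$, we conclude that
\[
\lim_{n\to\infty}\sum_{j=1}^mf_m(j)\,\P(a_n=j)=q^m=\sum_{j=1}^mf_m(j)\,q(1-q)^{j-1},
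\]
where the last equality is the binomial theorem.

This holds for every $m\in\N$, and $f_m(m)=\pm1$. By induction on $m$, therefore, $\P(a_n=m)\to q(1-q)^{m-1}$ for all $m$. That is, $a_n\toindis\mathrm{Geo}(q)$. In particular $\P(M_n=a_n)=\P(a_n\leq n/2)\to1$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocoex}(i)--(ii)]
We have $Z_n/\log n=1/\log n+c_n/(\log n)^2$. Since $c_n>-\log n$, case (i) forces $c_n/(\log n)^2\to+\infty$, and case (ii) forces $c>0$. Thus Theorem~\ref{thm:main}(b) applies with $\tau=0$ in case (i) and with $\tau=1/|c|$ in case (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADJ19}
D.~Ahlberg, M.~Deijfen and S.~Janson.
Competing first passage percolation on random graphs with finite variance degrees.
\emph{Random Structures \& Algorithms}, 55(3):545--559, 2019.

\bibitem{ADMP17}
T.~Antunovi\'c, Y.~Dekel, E.~Mossel and Y.~Peres.
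Competing first passage percolation on random regular graphs.
\emph{Random Structures \& Algorithms}, 50(4):534--583, 2017.

\bibitem{AK68}
K.~B. Athreya and S.~Karlin.
Embedding of urn schemes into continuous time Markov branching processes and related limit theorems.
\emph{Annals of Mathematical Statistics}, 39(6):1801--1817, 1968.

\bibitem{CD16}
S.~Chatterjee and P.~S. Dey.
Multiple phase transitions in long-range first-passage percolation on square lattices.
\emph{Communications on Pure and Applied Mathematics}, 69(2):203--256, 2016.

\bibitem{DK26}
P.~S. Dey and D.~Kim.
Mean-field fluctuations for first-passage percolation with symmetric kernels.
Preprint, arXiv:2611.17234, 2026.

\bibitem{HP98}
O.~H\"aggstr\"om and R.~Pemantle.
First passage percolation and a model for competing spatial growth.
\emph{Journal of Applied Probability}, 35(3):683--692, 1998.

\bibitem{HL24}
R.~van der Hofstad and B.~Lodewijks.
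Long-range first-passage percolation on the torus.
\emph{Journal of Statistical Physics}, 191(9):107, 2024.

\bibitem{Jan06}
S.~Janson.
Limit theorems for triangular urn schemes.
\emph{Probability Theory and Related Fields}, 134(3):417--452, 2006.

\bibitem{LM24}
B.~Lodewijks and N.~Maitra.
Long-range competition on the torus.
Preprint, arXiv:2403.05536, 2024.

\bibitem{Mor05}
T.~F. M\'ori.
The maximum degree of the Barab\'asi--Albert random tree.
\emph{Combinatorics, Probability and Computing}, 14(3):339--348, 2005.

\bibitem{Tar04}
P.~Tarr\`es.
Vertex-reinforced random walk on $\Z$ eventually gets stuck on five points.
\emph{Annals of Probability}, 32(3B):2650--2701, 2004.

\end{thebibliography}

\end{document}
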